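\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability on average is enough: generalization with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

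\begin{document}
\maketitle

\begin{abstract}
Bagging makes an algorithm stable on average: for every data set, deleting a randomly chosen point has little effect on the output. The optimal high-probability generalization bounds, however, require uniform stability, which does not allow even one influential point. We show that the weaker property is enough. If an algorithm has average stability $\beta$ at sample sizes between $3n/4$ and $n$, and the loss is bounded, then with probability $1-\delta$ its training and test errors differ by at most a constant times
\[
\beta\sqrt{\log(1/\delta)\log(n/\delta)}+\sqrt{\log(1/\delta)/n}.
\]
For $\delta\le 1/n$ this is optimal, and it equals the best possible bound for uniformly stable algorithms. We also show that stability at the single sample size $n$ does not suffice. As consequences, we obtain dimension-free generalization bounds for bagging any algorithm with outputs in a bounded subset of a Hilbert space, sharper bounds for algorithms with discrete outputs, and exponential tail bounds for the out-of-bag error.
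\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm is stable if its output changes little when one training point is removed. Much of the interest in this property comes from the fact that stable algorithms generalize, meaning that their training error is close to their test error \citep{devroye1979,bousquet2002}. For \emph{uniform} stability, which bounds the effect of every point in every data set, a long line of work has determined the optimal form of this statement \citep{feldman2018,feldman2019,bousquet2020sharper,nguyen2026a,nguyen2026b,dewasurendra2026}.

A more recent literature shows that stability can be enforced. \citet{soloff2024a,soloff2024b} prove that bagging \citep{breiman1996} stabilizes an arbitrary base algorithm with bounded outputs, on the real line or in a Hilbert space; see also \citet{barber2026}. Their guarantee holds for every data set, but only \emph{on average} over the point that is deleted. This cannot be avoided. If the base algorithm reports whether one particular point is present, and each bag contains half of the data, then deleting that point moves the bagged output by $1/2$.

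So the kind of stability that can be guaranteed is not the kind for which strong conclusions are known. In this paper we show that the strong conclusions hold for the weaker kind as well.

\subsection{Problem settings}\label{sec:settings}
We start with three settings in which stability holds on average but not uniformly.

\paragraph{Problem setting 1: bagging in a Hilbert space}
Suppose an algorithm returns a parameter in a ball of a Hilbert space, and the loss is Lipschitz in this parameter. Uniform convergence can fail here, and an empirical risk minimizer can overfit by a constant amount even when the loss is convex \citep{shalev2010}. Bagging yields average stability of order $n^{-1/2}$, in any dimension. Does the bagged algorithm generalize at this rate with high probability?

\paragraph{Problem setting 2: discrete outputs}
A selected model or a classifier either changes when a point is deleted or stays the same. For a deterministic algorithm and the zero--one loss, uniform stability with any parameter below $1$ forces the loss never to change at all. It is much more reasonable to ask that only a few deletions change the output. This holds for stable compression schemes, such as the hard-margin support vector machine in a fixed dimension \citep{bousquet2020proper}. Its randomized analogue is the notion of average sensitivity \citep{varma2021}. How does generalization depend on the number of influential points?

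\paragraph{Problem setting 3: the out-of-bag error}
A bagged predictor, such as a random forest, is usually assessed by predicting each training response from the bags that omit it. \citet{breiman2001} reports that this is empirically as accurate as using a test set of the same size. Can something comparable be proved, with exponential tails, for an arbitrary base learner?

\subsection{Our contributions}
Our main result, Theorem~\ref{thm:main}, is a high-probability generalization bound under average stability alone. It places no restriction on the output space, on the data distribution, or on how influential an individual point may be. Table~\ref{tab:compare} compares it with earlier bounds.

The bound is optimal whenever the failure probability is at most $1/n$, and it is always within a factor of order $\sqrt{\log n}$ of optimal. Thus \emph{at high confidence, uniform stability gives no better guarantee than average stability}. There is one real difference between the two notions. Average stability must hold over a range of sample sizes, and we give a counterexample when it holds only at size $n$. This requirement is automatic in all three settings above.

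\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
Assumption & Source & Order of the gap\\ \hline\hline
Uniform stability $\beta$ & \citet{nguyen2026a} & $\beta q+\sqrt{q/n}$\\ \hline
Average stability $\beta$ & \citet{bousquet2002} & $\sqrt{(\beta+1/n)/\delta}$\\
 & Corollary~\ref{cor:main} & $\beta\sqrt{q(q+\log n)}+\sqrt{q/n}$\\ \hline
Stable compression of size $c$ & \citet{hanneke2021} & $\sqrt{(c+q)/n}$\\
 & Corollary~\ref{cor:discrete} & $\frac{c}{n}\sqrt{q(q+\log n)}+\sqrt{q/n}$\\ \hline
\end{tabular}
\caption{Bounds on the gap between training and test error that hold with probability $1-\delta$, for a loss in $[0,1]$. Here $q\asymp\log(1/\delta)$.}
\label{tab:compare}
\end{table}

\paragraph{Outline} Section~\ref{sec:framework} sets up the framework. Section~\ref{sec:main} presents the main theorem, its limits, and the exponential inequality behind it. Section~\ref{sec:extension} treats algorithms that are stable only at each test point separately. Section~\ref{sec:examples} returns to the three problem settings, and Section~\ref{sec:conclusion} concludes. The proofs of the results in Sections~\ref{sec:main}--\ref{sec:examples} are in the Appendix.

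\section{Framework: stability on average}\label{sec:framework}

An algorithm $\ca$ maps a finite sequence $\cd$ of points in $\cz$, together with an independent random seed $\xi$, to an output $\ca(\cd;\xi)$ in some space $\cw$. It need not treat the points symmetrically. Given a loss $\ell:\cw\times\cz\to[0,1]$, write
\[
\bar\ell(\cd,z)=\E_\xi\big[\ell(\ca(\cd;\xi),z)\big],
\]
which we assume to be jointly measurable. For a deterministic algorithm this is simply the loss of the output at $z$. For a randomized algorithm, all our statements concern this seed-averaged loss.

Fix a distribution $P$ on $\cz$. The test error and the training error on $\cd=(Z_1,\dots,Z_n)$ are
\[
R(\cd)=\E_{Z\sim P}\big[\bar\ell(\cd,Z)\big],\qquad \hat R(\cd)=\frac1n\sum_{i=1}^n\bar\ell(\cd,Z_i).
\]
Throughout, probabilities refer to $\cd\sim P^n$, and $\cd^{\setminus j}$ denotes $\cd$ with its $j$th point deleted.

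\subsection{Defining stability}

\begin{definition}\label{def:average}
An algorithm has \emph{average stability} $\beta$ at sample size $s$ if, for all $\cd\in\cz^s$,
\[
\frac1s\sum_{j=1}^s\ \sup_{z\in\cz}\big|\bar\ell(\cd,z)-\bar\ell(\cd^{\setminus j},z)\big|\le\beta .
\]
\end{definition}

Replacing the average over $j$ by a maximum gives uniform stability. \citet{soloff2024b} instead measure stability through a metric $\mathsf d$ on $\cw$. Write $d_j=\mathsf d(\ca(\cd;\xi),\ca(\cd^{\setminus j};\xi))$. In their terminology, $\ca$ has \emph{mean-square stability} $\beta^2$ if $\frac1s\sum_j\E_\xi[d_j^2]\le\beta^2$ for all $\cd\in\cz^s$. It has \emph{tail stability} $(\varepsilon,\nu)$ if $\frac1s\sum_j\PP_\xi\{d_j\ge\varepsilon\}\le\nu$ for all $\cd\in\cz^s$. Each of these implies our condition.

\begin{prop}\label{prop:defs}
Suppose $\ell(\cdot,z)$ is $L$-Lipschitz with respect to $\mathsf d$ for every $z$. Then mean-square stability $\beta^2$ implies average stability $L\beta$, and tail stability $(\varepsilon,\nu)$ implies average stability $L\varepsilon+\nu$.
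\end{prop}
\begin{proof}
The $j$th term in Definition~\ref{def:average} is at most $\E_\xi[\min\{1,Ld_j\}]$. The first claim follows by Cauchy--Schwarz, and the second because $\min\{1,Ld_j\}\le L\varepsilon+\mathbf 1\{d_j\ge\varepsilon\}$.
\end{proof}

Similarly, the $j$th term is at most the total variation distance between the laws of $\ca(\cd;\xi)$ and $\ca(\cd^{\setminus j};\xi)$. So average sensitivity $\beta$ in total variation implies average stability $\beta$ for every loss.

\subsection{Related notions of stability}
\citet{chakraborty2026} compare average and uniform stability as constraints in minimax estimation. They find problems, including nonparametric regression, in which the uniform constraint is far more costly.

Hypothesis stability and its variants average over the draw of the data as well \citep{devroye1979,kearns1999,bousquet2002}, and they lead to bounds that are polynomial in $1/\delta$. Exponential bounds are known under several other relaxations of uniform stability. These require that large changes be very rare \citep{kutin2002}, that the changes have small high-order moments \citep{abou2019,yuan2023}, or that they be dominated by a fixed function of the deleted point and the test point \citep{deng2021}. Definition~\ref{def:average} gives no useful control of these kinds. It allows a fraction $\beta$ of the points in \emph{every} data set to change the output completely, and these points may depend on the whole data set.

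\section{Main results}\label{sec:main}

For $\delta\in(0,1)$ we use the notation
\[
q=\log(6/\delta),\qquad \Lambda=\sqrt{\log(6/\delta)\,\log(24n/\delta)}=\sqrt{q\,(q+\log 4n)} .
\]

\begin{theorem}\label{thm:main}
Let $1\le k<n$, and suppose $\ca$ has average stability $\beta$ at each of the sample sizes $n-k,\dots,n$. Then for every distribution $P$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\big|R(\cd)-\hat R(\cd)\big|\le 25\Big(2\beta+\frac1k\Big)\Lambda+7\sqrt{\frac qn}.
\]
\end{theorem}

When $k$ is proportional to $n$, the term involving $k$ can be absorbed. From here on, $C$ denotes a universal constant.

\begin{corollary}\label{cor:main}
Let $n\ge4$, and suppose $\ca$ has average stability $\beta$ at every sample size in $[3n/4,n]$. Then with probability at least $1-\delta$,
\[
\big|R(\cd)-\hat R(\cd)\big|\le C\big(\beta\Lambda+\sqrt{q/n}\big).
\]
If in addition $\delta\le1/n$ or $\beta^2\le1/(n\log4n)$, then with probability at least $1-\delta$,
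\begin{equation}\label{eq:optimal}
\big|R(\cd)-\hat R(\cd)\big|\le C\big(\beta q+\sqrt{q/n}\big).
\end{equation}
\end{corollary}

\paragraph{Comparing to prior bounds}
Under uniform stability, the stability term was reduced from $\beta\sqrt{nq}$ \citep{bousquet2002} to $\sqrt{\beta q}$ \citep{feldman2018}, then to $\beta\log n\,(q+\log n)$ \citep{feldman2019}, and then to $\beta q\log n$ \citep{bousquet2020sharper}. Finally, \citet{nguyen2026a} proved \eqref{eq:optimal} for all $\delta$. Our term $\beta\Lambda$ is of smaller order than $\beta q\log n$ at every confidence level, and it matches $\beta q$ once $\delta\le1/n$, although we assume only average stability.

Under average stability, the general bound that we know of comes from the second-moment argument of \citet{bousquet2002} for symmetric algorithms. At the level $\beta\asymp n^{-1/2}$ provided by bagging, it gives $n^{-1/4}\delta^{-1/2}$, which is trivial for $\delta=1/n$. Corollary~\ref{cor:main} gives $n^{-1/2}\log n$.

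\subsection{Can the guarantee be improved?}
The term $\sqrt{q/n}$ is needed even for a constant algorithm. The term $\beta q$ is known to be needed for algorithms that are uniformly stable under replacing a point \citep{dewasurendra2026,nguyen2026b}. We verify the same fact for deletion, at all sample sizes simultaneously, so that \eqref{eq:optimal} is optimal under our assumption.

\begin{prop}\label{prop:lower}
Let $\beta>0$, and let $r$ be an integer with $1\le r\le\min\{n/8,1/\beta\}$. There are a distribution, a loss, and a deterministic algorithm with uniform stability $\beta$ at every sample size such that
\[
\PP\big\{|R(\cd)-\hat R(\cd)|\ge\beta r/4\big\}\ge9^{-r}.
\]
\end{prop}

Uniform stability at the single sample size $n$ is enough for an exponential bound. For average stability this is false.

\begin{prop}\label{prop:single}
For each $n\ge2$ there are a distribution, a loss, and a deterministic symmetric algorithm with the following properties. For every $\cd\in\cz^n$, at most two deletions change the output, so the algorithm has average stability $2/n$ at sample size $n$. Nevertheless,
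\[
\PP\big\{R(\cd)-\hat R(\cd)\ge1/2\big\}\ge\frac1{8n^4}.
\]
\end{prop}

The example is built from an error-correcting code. \citet{adenali2023} used codes in a similar way to show that leave-one-out guarantees need not give optimal high-probability bounds.

\subsection{The underlying inequality}\label{sec:inequality}
Theorem~\ref{thm:main} follows from an inequality for sums of dependent variables. Let $Z_1,\dots,Z_n$ be independent, and write $Z_S=(Z_j)_{j\in S}$ for $S\subseteq[n]$. We abbreviate $S\setminus\{j\}$ to $S\setminus j$.

A \emph{centered array} is a family $g_i(S)\in[-1,1]$, indexed by $i\in[n]$ and $S\subseteq[n]$, such that $g_i(S)$ is a measurable function of $Z_{S\cup\{i\}}$ and
\[
\E[g_i(S)\mid Z_S]=0\qquad\text{whenever } i\notin S.
\]
One should think of $g_i(S)$ as the centered loss at $Z_i$ after training on $Z_S$. For any $X:2^{[n]}\to\R^n$, define the $n\times n$ matrix of deletion effects
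\[
\nabla X(S)_{ij}=X_i(S)-X_i(S\setminus j).
\]
Its $j$th column vanishes when $j\notin S$. We measure such matrices by one of two norms:
\[
\|A\|_{(1)}=\sum_j\max_i|A_{ij}|,\qquad
\|A\|_{(2)}=\max\Big\{\sum_i|A_{ii}|,\ \max_i\Big(n\sum_jA_{ij}^2\Big)^{1/2}\Big\}.
\]

\begin{theorem}\label{thm:mgf}
Let $\|\cdot\|$ be either of these norms, and let $K>0$. Suppose $g$ is a centered array with $\|\nabla g(S)\|\le K$ for all $S$ and all values of $Z_1,\dots,Z_n$. Let $G=\sum_{i=1}^n g_i([n])$. Then for $0<\lambda\le1/(16K)$,
\begin{equation}\label{eq:mgf}
\log\E\big[e^{\lambda G}\big]\le1+12\lambda^2n+84\lambda^2K^2\log(1+8\lambda n).
\end{equation}
Consequently, $|G|\le25K\Lambda+7\sqrt{nq}$ with probability at least $1-\delta$.
\end{theorem}

\paragraph{Idea of the proof}
The arguments for uniform stability replace some data points by fresh ones. This step is unavailable here. On a rare data set, an algorithm that is stable on average may react strongly to almost any new point, and rare data sets are exactly what a tail bound is about. We therefore only delete points.

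We run a process in which each remaining point $j$ is deleted at rate $1+h_j$. The perturbation $h_j$ is centered in $Z_j$, which makes it almost free to introduce. We choose it so that the total perturbation received by point $j$ is, on average, close to $\lambda g_j([n])$. This is achieved by taking $h$ proportional to the difference between $g$ and a forecast $V$ of its future values. The rates and the forecast depend on each other, so they solve a nonlinear differential equation. The main step is to show that $V$ inherits the average stability of $g$.

Working across many scales follows \citet{feldman2019} and \citet{bousquet2020sharper}. Showing that a data-dependent tilt of a product measure has bounded total mass is the central idea of \citet{nguyen2026a}, who do so by counting fixed points, and it has a classical counterpart in Gaussian change of variables \citep{ustunel2000}. To our knowledge, the controlled deletion process is new.

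\section{Extension: stability at each test point}\label{sec:extension}

Definition~\ref{def:average} takes the supremum over test points inside the average. For a general bagged predictor, different training points may be influential at different test points, and we only have the following weaker type of control.

\begin{definition}\label{def:pointwise}
An algorithm has \emph{pointwise mean-square stability} $\beta^2$ at sample size $s$ if, for all $\cd\in\cz^s$ and all $z\in\cz$,
\[
\frac1s\sum_{j=1}^s\big(\bar\ell(\cd,z)-\bar\ell(\cd^{\setminus j},z)\big)^2\le\beta^2 .
\]
\end{definition}

An algorithm that memorizes its training data can satisfy this condition with $\beta^2=1/s$, so the training error is no longer informative. The leave-one-out error
\[
\hat R_{\mathrm{loo}}(\cd)=\frac1n\sum_{i=1}^n\bar\ell(\cd^{\setminus i},Z_i)
\]
takes its place, and the second norm in Theorem~\ref{thm:mgf} gives the same rate as before.

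\begin{theorem}\label{thm:loo}
Let $1\le k<n$, and suppose $\ca$ has pointwise mean-square stability $\beta^2$ at each of the sample sizes $n-k,\dots,n$. Then for every $P$, with probability at least $1-\delta$,
\[
\big|R(\cd)-\hat R_{\mathrm{loo}}(\cd)\big|\le26\Big(2\beta+\frac1k\Big)\Lambda+7\sqrt{\frac qn}.
\]
\end{theorem}

\section{Examples}\label{sec:examples}

We now return to the problem settings of Section~\ref{sec:settings}, taking $n\ge4$. By \emph{derandomized bagging} we mean the expected output of a base algorithm over its seed and over a random bag of $m$ points. The bag is drawn either without replacement with $m\le n/2$ (subbagging), or with replacement with $m\le n$ (bootstrapping). The bag size $m$ stays fixed when points are deleted.

We use the Hilbert space theorem of \citet{soloff2024b}, which states the following. Suppose the base algorithm takes values in a closed convex subset $\cw$ of a separable Hilbert space, with radius $\rad(\cw)=\inf_{w\in\cw}\sup_{w'\in\cw}\|w-w'\|$. Then at sample size $s$, derandomized bagging has mean-square stability
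\begin{equation}\label{eq:sbw}
\frac{\rad^2(\cw)}{s-1}\cdot\frac{p}{1-p},
\end{equation}
where $p=m/s$ for subbagging and $p=1-(1-1/s)^m$ for bootstrapping.

\paragraph{Problem setting 1: bagging in a Hilbert space}
Combining \eqref{eq:sbw} with our main theorem shows that bagging prevents overfitting, whatever the base algorithm and the dimension.

\begin{corollary}\label{cor:hilbert}
Let the base algorithm take values in $\cw$ as above, and let $\ell(\cdot,z)$ be $L$-Lipschitz for every $z$. Then for every $P$, with probability at least $1-\delta$, derandomized bagging satisfies
\[
\big|R(\cd)-\hat R(\cd)\big|\le C\big(1+L\,\rad(\cw)\big)\frac{\Lambda}{\sqrt n}.
\]
\end{corollary}

The loss need not be convex. With a finite number $B$ of bags, Hoeffding's inequality in Hilbert space \citep{pinelis1994} shows that the same bound holds after adding $CL\,\rad(\cw)\sqrt{q/B}$, where the probability now includes the draw of the bags and seeds.

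\paragraph{Problem setting 2: discrete outputs}
Here no metric and no regularity of the loss are needed.

\begin{corollary}\label{cor:discrete}
Let $\ca$ be deterministic. Suppose that for every data set of size in $[3n/4,n]$, at most $c$ of the single-point deletions change the output. Then for every loss and every $P$, with probability at least $1-\delta$,
\[
\big|R(\cd)-\hat R(\cd)\big|\le C\Big(\frac{c\,\Lambda}{n}+\sqrt{\frac qn}\Big).
\]
\end{corollary}

A stable compression scheme of size $c$ satisfies the assumption, since its output is unchanged by deleting points outside a set of at most $c$ points. For such schemes, \citet{hanneke2021} obtain the rate $\sqrt{(c+q)/n}$, along with faster rates when the training error is small. When the training error is of constant order, Corollary~\ref{cor:discrete} replaces $\sqrt{c/n}$ by $c/n$, up to logarithms. For $c=\sqrt n$, this improves $n^{-1/4}$ to $n^{-1/2}$.

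\paragraph{Problem setting 3: the out-of-bag error}
Let $z=(x,y)$, and let the base learner return a function of $x$ with values in $[0,1]$. Derandomized bagging on $\cd^{\setminus i}$ averages exactly those bags that omit the $i$th point, so $\hat R_{\mathrm{loo}}$ is the out-of-bag error.

\begin{corollary}\label{cor:oob}
Suppose the loss has the form $\varphi(f(x),y)\in[0,1]$, where $\varphi(\cdot,y)$ is $L$-Lipschitz for every $y$. Then for every base learner and every $P$, with probability at least $1-\delta$, derandomized bagging satisfies
\[
\big|R(\cd)-\hat R_{\mathrm{loo}}(\cd)\big|\le C(1+L)\frac{\Lambda}{\sqrt n}.
\]
\end{corollary}

For Lipschitz losses, this gives the accuracy of a fresh test set of size $n$, up to a factor of order $\sqrt{\log(n/\delta)}$. The bound concerns the loss of the averaged prediction. The average of the holdout losses of the individual bags is a different estimator, studied by \citet{cornec2010}.

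\section{Conclusion}\label{sec:conclusion}

Average stability can be enforced by resampling, and it is compatible with discrete outputs. We have shown that it also gives the high-probability generalization guarantee for which uniform stability is usually assumed, provided that it holds over a range of sample sizes.

Two questions remain. When $\delta\gg1/n$ and $\beta\gg(n\log n)^{-1/2}$, our upper and lower bounds differ by a factor of at most order $\sqrt{\log n}$, and we do not know whether \eqref{eq:optimal} holds in this range. It would also be useful to have a version of Theorem~\ref{thm:main} in which the term $\sqrt{q/n}$ shrinks with the variance of the loss.

\appendix

\section{Proof of the exponential inequality}\label{app:mgf}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:norm}
Let $\|\cdot\|$ be $\|\cdot\|_{(1)}$ or $\|\cdot\|_{(2)}$.
\begin{enumerate}
\item[(a)] For every matrix $A$, we have $\max_i\sum_j|A_{ij}|\le\|A\|$ and $\sum_i|A_{ii}|\le\|A\|$.
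\item[(b)] If $A^{(1)},\dots,A^{(n)}$ all have norm at most $\alpha$, and $Q_{ik}=\sum_jA^{(k)}_{ij}H_{jk}$, then $\|Q\|\le\alpha\|H\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definitions, using Cauchy--Schwarz for the row sums in the second norm.

For (b) with the first norm, part (a) gives $|Q_{ik}|\le\alpha\max_j|H_{jk}|$. Taking the maximum over $i$ and summing over $k$ proves the claim.

For the second norm, Cauchy--Schwarz gives $|Q_{ik}|\le\alpha n^{-1/2}(\sum_jH_{jk}^2)^{1/2}$. Hence $(n\sum_kQ_{ik}^2)^{1/2}$ and $\sum_k|Q_{kk}|$ are both at most $\alpha(\sum_{j,k}H_{jk}^2)^{1/2}$, which is at most $\alpha\|H\|_{(2)}$.
\end{proof}

Next, let $b_{t,j}(S)\ge0$ be rates that are continuous in $t\in[t_*,t_1]$, where $t_*>0$. For a function $X$ from $2^{[n]}$ to a finite-dimensional normed space, set
\begin{equation}\label{eq:generator}
(\cl_tX)(S)=\sum_{j\in S}b_{t,j}(S)\big(X(S\setminus j)-X(S)\big).
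\end{equation}
This is the generator of a Markov chain on subsets of $[n]$ that only deletes elements. Let $\Pi_{t,u}$ be its transition matrix from time $t$ to time $u\ge t$.

\begin{lemma}\label{lem:duhamel}
If $(\partial_t+\cl_t-2/t)X_t=-Y_t$ on $[t_*,t_1]$, with $Y_t$ continuous, then
\begin{equation}\label{eq:duhamel}
X_t=\Big(\frac t{t_1}\Big)^2\Pi_{t,t_1}X_{t_1}+\int_t^{t_1}\Big(\frac tu\Big)^2\Pi_{t,u}Y_u\dd u .
\end{equation}
In particular,
\[
\max_S\|X_t(S)\|\le\Big(\frac t{t_1}\Big)^2\max_S\|X_{t_1}(S)\|+\int_t^{t_1}\Big(\frac tu\Big)^2\max_S\|Y_u(S)\|\dd u .
\]
\end{lemma}
\begin{proof}
Since $\partial_u\Pi_{t,u}=\Pi_{t,u}\cl_u$, we have $\partial_u(u^{-2}\Pi_{t,u}X_u)=-u^{-2}\Pi_{t,u}Y_u$. Integrating from $t$ to $t_1$ gives \eqref{eq:duhamel}. The inequality holds because each row of $\Pi_{t,u}$ is a probability vector.
\end{proof}

\subsection{The controlled deletion process}

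Fix $\lambda$ with $0<\lambda K\le1/16$, and set
\[
t_0=1/n,\qquad t_1=1/n+8\lambda .
\]
For each fixed value of $(Z_1,\dots,Z_n)$, we look for functions $V_t:2^{[n]}\to\R^n$, for $t\in[t_0,t_1]$, that solve
\begin{equation}\label{eq:ode}
(\partial_t+\cl_t)V_t=-\frac{h_t}{\lambda},\qquad h_t=\frac{2\lambda}t\,(g-V_t),\qquad V_{t_1}=0 .
\end{equation}
Here $\cl_t$ is given by \eqref{eq:generator} with
\[
b_{t,j}(S)=1+h_{t,j}(S).
\]

We first record how the deletion effects of a solution evolve. Define
\[
Q_t(S)_{ik}=\sum_j\nabla V_t(S\setminus k)_{ij}\,\nabla h_t(S)_{jk}.
\]
Drop the time index and take $k\in S$. Since $\nabla V(S\setminus k)_{ik}=0$,
\[
(\cl\nabla V)(S)_{ik}=(\cl V)_i(S)-\sum_{j\in S\setminus k}b_j(S)\big(V_i(S\setminus\{j,k\})-V_i(S\setminus k)\big).
\]
The last sum would equal $(\cl V)_i(S\setminus k)$ if $b_j(S)$ were replaced by $b_j(S\setminus k)$. Because $b_j(S)-b_j(S\setminus k)=\nabla h(S)_{jk}$, the sum equals $(\cl V)_i(S\setminus k)-Q(S)_{ik}$. Thus $\cl\nabla V=\nabla(\cl V)+Q$. This also holds in the columns $k\notin S$, where all three terms vanish. Applying $\nabla$ to \eqref{eq:ode} now gives
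\begin{equation}\label{eq:gradient}
(\partial_t+\cl_t)\nabla V_t=-\frac{\nabla h_t}{\lambda}+Q_t .
\end{equation}

\begin{lemma}\label{lem:apriori}
The system \eqref{eq:ode} has a unique solution on $[t_0,t_1]$. For all $t$, $i$ and $S$, it satisfies
\begin{gather}
|V_{t,i}(S)|\le1,\qquad |g_i(S)-V_{t,i}(S)|\le\frac{t^2}{t_1^2}+\frac32Kt,\qquad |h_{t,i}(S)|\le\frac{2\lambda t}{t_1^2}+3\lambda K\le\frac7{16},\label{eq:size}\\
\|\nabla V_t(S)\|\le2K,\qquad\|\nabla h_t(S)\|\le\frac{6\lambda K}t,\qquad\|Q_t(S)\|\le\frac{12\lambda K^2}t.\label{eq:smooth}
\end{gather}
\end{lemma}
\begin{proof}
The system is a finite-dimensional ordinary differential equation whose right-hand side is polynomial in $V_t$ and smooth in $t>0$. It therefore has a unique local solution, running backward from $t_1$.

Call $t_*\in[t_0,t_1)$ \emph{admissible} if the solution exists on $[t_*,t_1]$ and satisfies there, for all $i$ and $S$,
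\begin{equation}\label{eq:bootstrap}
|h_{t,i}(S)|\le\tfrac12,\qquad\|\nabla V_t(S)\|\le2K .
\end{equation}
At time $t_1$ we have $|h_{t_1,i}(S)|\le2\lambda/t_1\le1/4$ and $\nabla V_{t_1}=0$, so admissible times exist.

Let $t_*$ be admissible. On $[t_*,t_1]$ the rates lie in $[1/2,3/2]$, so Lemma~\ref{lem:duhamel} applies. We use it three times, together with the bounds
\[
\int_t^{t_1}\Big(\frac tu\Big)^2\frac2u\dd u\le1,\qquad\int_t^{t_1}\Big(\frac tu\Big)^2\dd u\le t .
\]

First, \eqref{eq:ode} reads $(\partial_t+\cl_t-2/t)V_t=-(2/t)g$. Since $|g_i(S)|\le1$, we get $|V_{t,i}(S)|\le1$.

Second, $(\partial_t+\cl_t-2/t)(g-V_t)=\cl_tg$. By Lemma~\ref{lem:norm}(a), each entry of $\cl_tg$ is at most $\frac32K$ in absolute value. This proves the second bound in \eqref{eq:size}. Multiplying it by $2\lambda/t$ gives the third, because $2\lambda t/t_1^2\le1/4$ and $3\lambda K\le3/16$.

Third, \eqref{eq:bootstrap} gives $\|\nabla h_t(S)\|\le(2\lambda/t)(K+2K)=6\lambda K/t$. Lemma~\ref{lem:norm}(b), with $A^{(k)}=\nabla V_t(S\setminus k)$, then gives $\|Q_t(S)\|\le12\lambda K^2/t$. Equation \eqref{eq:gradient} reads
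\[
(\partial_t+\cl_t-2/t)\nabla V_t=-\frac2t\nabla g+Q_t ,
\]
and the right-hand side has norm at most $(2/t)(K+6\lambda K^2)$. Hence $\|\nabla V_t(S)\|\le K+6\lambda K^2\le\frac{11}8K$.

So on any admissible interval, $V_t$ stays in a fixed compact set, and \eqref{eq:bootstrap} holds with the smaller constants $\frac7{16}$ and $\frac{11}8K$. The infimum of the admissible times is therefore admissible. If it were larger than $t_0$, local existence and continuity would give a smaller admissible time. Hence $t_0$ is admissible, and all the stated bounds hold on $[t_0,t_1]$.
\end{proof}

We now regard $V_t$ and $h_t$ as random variables.

\begin{lemma}\label{lem:centered}
If $i\in S$ and $T\subseteq S$, then $V_{t,i}(T)$ is a measurable function of $Z_S$. If $i\notin S$, then $\E[h_{t,i}(S)\mid Z_S]=0$.
\end{lemma}
\begin{proof}
Fix $S$. The unknowns $\{V_{t,i}(T):i\in S,\ T\subseteq S\}$ form a closed subsystem of \eqref{eq:ode}, because the rate $b_{t,j}(T)$ is used only for $j\in T$. The parameters of this subsystem are the values $g_i(T)$ with $i\in S$ and $T\subseteq S$, all of which are functions of $Z_S$. The first claim follows from uniqueness and continuous dependence on parameters.

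It follows that the transition probabilities $\Pi_{t,u}(S,T)$ are measurable functions of $Z_S$. They vanish unless $T\subseteq S$. By \eqref{eq:duhamel}, for every $i$,
\[
V_{t,i}(S)=\int_t^{t_1}\frac{2t^2}{u^3}\sum_{T\subseteq S}\Pi_{t,u}(S,T)\,g_i(T)\dd u .
\]
Let $i\notin S$ and $T\subseteq S$. Since $g_i(T)$ depends only on $Z_{T\cup\{i\}}$, independence gives $\E[g_i(T)\mid Z_S]=\E[g_i(T)\mid Z_T]=0$. Hence $\E[V_{t,i}(S)\mid Z_S]=0$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mgf}}

Define
\[
\Phi_t(S)=\lambda\sum_{i\in S}V_{t,i}(S\setminus i)=\lambda\sum_{i\in S}V_{t,i}(S)-\lambda\tr\nabla V_t(S).
\]
By Lemma~\ref{lem:centered}, $\Phi_t(S)$ is a function of $Z_S$. Let $\mu_t$ be the law of a random subset of $[n]$ that contains each index independently with probability $e^{-(t-t_0)}$. This is the law obtained by deleting each index at rate one. Set
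\[
\Psi(t)=\sum_S\mu_t(S)\,\E\big[e^{\Phi_t(S)}\big].
\]
Then $\Psi(t_0)=\E[e^{\Phi_{t_0}([n])}]$ and $\Psi(t_1)=1$. We will show that $\Psi$ cannot decrease quickly.

\paragraph{Step 1: the drift of $\Phi$}
Drop the time index. Deleting $j$ changes every term of $\sum_{i\in S}V_i(S)$ and also removes the $j$th term. So by \eqref{eq:ode},
\[
(\partial_t+\cl)\Big[\lambda\sum_{i\in S}V_i(S)\Big]=-\sum_{j\in S}h_j(S)-\lambda\sum_{j\in S}b_j(S)V_j(S\setminus j).
\]
By \eqref{eq:gradient},
\[
(\partial_t+\cl)\big[-\lambda\tr\nabla V\big](S)=\sum_{j\in S}\big(h_j(S)-h_j(S\setminus j)\big)-\lambda\tr Q(S).
\]
Adding the two identities,
\begin{equation}\label{eq:drift}
(\partial_t+\cl)\Phi(S)+\sum_{j\in S}h_j(S\setminus j)=-\lambda\sum_{j\in S}b_j(S)V_j(S\setminus j)-\lambda\tr Q(S).
\end{equation}

\paragraph{Step 2: changing the deletion rates}
By Lemma~\ref{lem:apriori}, $\Phi_t$ and $\partial_t\Phi_t$ are bounded, so we may differentiate under the expectation:
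\[
\Psi'(t)=\sum_S\mu_t(S)\,\E\Big[e^{\Phi(S)}\partial_t\Phi(S)+\sum_{j\in S}\big(e^{\Phi(S\setminus j)}-e^{\Phi(S)}\big)\Big].
\]
Lemma~\ref{lem:centered} gives $\E[h_j(S\setminus j)e^{\Phi(S\setminus j)}]=0$. We may therefore multiply $e^{\Phi(S\setminus j)}$ by $1+h_j(S\setminus j)$ without changing the expectation, which gives
\begin{equation}\label{eq:tilted}
\Psi'(t)=\sum_S\mu_t(S)\,\E\Big[e^{\Phi(S)}\Big\{\partial_t\Phi(S)+\sum_{j\in S}\Big(\big(1+h_j(S\setminus j)\big)e^{\Phi(S\setminus j)-\Phi(S)}-1\Big)\Big\}\Big].
\end{equation}

For $b,b'\in[1/2,3/2]$ and $x\in\R$, the inequalities $e^y\ge1+y$ and $\log y\ge1-1/y$ imply
\[
b'e^x\ge b\Big(1+x+\log\frac{b'}b\Big)\ge bx+2b-\frac{b^2}{b'}=b'+bx-\frac{(b-b')^2}{b'}\ge b'+bx-2(b-b')^2 .
\]
Apply this with $b=1+h_j(S)$, $b'=1+h_j(S\setminus j)$ and $x=\Phi(S\setminus j)-\Phi(S)$. The expression in braces in \eqref{eq:tilted} is then at least
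\[
(\partial_t+\cl)\Phi(S)+\sum_{j\in S}h_j(S\setminus j)-2\sum_j\big(\nabla h(S)_{jj}\big)^2 .
\]
By \eqref{eq:drift}, this equals
\[
-\lambda\sum_{j\in S}b_j(S)V_j(S\setminus j)-\lambda\tr Q(S)-2\sum_j\big(\nabla h(S)_{jj}\big)^2 .
\]

\paragraph{Step 3: bounding the error terms}
We use Lemmas~\ref{lem:norm}(a) and~\ref{lem:apriori}. In absolute value, the first term is at most $\frac32\lambda n$, and the second is at most $12\lambda^2K^2/t$. The third is at most
\[
2\max_j|\nabla h(S)_{jj}|\cdot\|\nabla h(S)\|\le4\Big(\frac{2\lambda t}{t_1^2}+3\lambda K\Big)\frac{6\lambda K}t=\frac{48\lambda^2K}{t_1^2}+\frac{72\lambda^2K^2}t .
\]
Therefore
\[
\Psi'(t)\ge-\Big(\frac32\lambda n+\frac{84\lambda^2K^2}t+\frac{48\lambda^2K}{t_1^2}\Big)\Psi(t).
\]
Now integrate, using $\Psi(t_1)=1$, $t_1-t_0=8\lambda\le t_1$ and $t_1/t_0=1+8\lambda n$. This yields
\begin{equation}\label{eq:psi}
\log\Psi(t_0)\le12\lambda^2n+84\lambda^2K^2\log(1+8\lambda n)+6\lambda K .
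\end{equation}

It remains to compare $\Phi_{t_0}([n])$ with $\lambda G$. By \eqref{eq:size}, \eqref{eq:smooth} and the inequality $(1+x)^2\ge4x$,
\[
\lambda G-\Phi_{t_0}([n])\le\frac{\lambda n}{(1+8\lambda n)^2}+\frac32\lambda K+2\lambda K\le\frac1{32}+\frac7{32}=\frac14 .
\]
Since $6\lambda K\le3/8$, combining this with \eqref{eq:psi} proves \eqref{eq:mgf}.

\paragraph{Step 4: the tail bound}
If $q>n$, the tail bound is trivial, because $|G|\le n$. Otherwise, let
\[
v=12n+84K^2\log4n,\qquad\lambda=\min\Big\{\frac1{16K},\sqrt{\frac qv}\Big\}.
\]
Then $\lambda\le1/\sqrt{12}$, so $1+8\lambda n\le4n$. Applying \eqref{eq:mgf} to $g$ and to $-g$ gives $\E[e^{\pm\lambda G}]\le e^{1+\lambda^2v}$. By Markov's inequality,
\[
\PP\{|G|>q/\lambda+\lambda v\}\le2e^{1-q}\le\delta .
\]
Finally,
\[
\frac q\lambda+\lambda v\le16Kq+2\sqrt{qv}\le K\sqrt q\,\big(16\sqrt q+\sqrt{336\log4n}\big)+\sqrt{48nq}\le25K\Lambda+7\sqrt{nq},
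\]
where the last step uses Cauchy--Schwarz and $16^2+336\le25^2$. \qed

\section{Proofs of the generalization bounds}

For $S\subseteq[n]$, let $\cd_S$ be the subsequence of $\cd$ indexed by $S$, and put
\[
f(S,z)=R(\cd_S)-\bar\ell(\cd_S,z)\in[-1,1].
\]
For $i\notin S$, we have $\E[f(S,Z_i)\mid Z_S]=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi(s)=\max\{0,1-(n-s)/k\}$, and define the centered array
\[
g_i(S)=\chi(|S|)\,f(S,Z_i).
\]
Then $G=n(R(\cd)-\hat R(\cd))$.

If $|S|\le n-k$, then $\nabla g(S)=0$. Otherwise, for $j\in S$, let $a_j=\sup_z|\bar\ell(\cd_S,z)-\bar\ell(\cd_{S\setminus j},z)|$. Integrating over $z\sim P$ shows that $|R(\cd_S)-R(\cd_{S\setminus j})|\le a_j$. Since $\chi$ changes by at most $1/k$ in one step, $|\nabla g(S)_{ij}|\le2a_j+1/k$ for every $i$. Average stability gives $\sum_{j\in S}a_j\le n\beta$, so
\[
\|\nabla g(S)\|_{(1)}\le n(2\beta+1/k).
\]
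Apply Theorem~\ref{thm:mgf} with $K=n(2\beta+1/k)$, and divide by $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $q\le n$, since otherwise both bounds are trivial. Take $k=\lfloor n/4\rfloor\ge n/8$ in Theorem~\ref{thm:main}. We have $\Lambda\le q+\sqrt{q\log4n}$ and $\log4n\le n$, so $\Lambda/k\le16\sqrt{q/n}$. This proves the first bound.

If $\delta\le1/n$, then $\log4n\le q$, so $\Lambda\le\sqrt2\,q$. If $\beta^2\le1/(n\log4n)$, then $\beta\Lambda\le\beta q+\sqrt{q/n}$. In either case \eqref{eq:optimal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
With $\chi$ as above, define the centered array
\[
g_i(S)=\chi(|S\setminus i|+1)\,f(S\setminus i,Z_i).
\]
The diagonal of $\nabla g(S)$ vanishes, and $G/n=\frac1n\sum_iR(\cd^{\setminus i})-\hat R_{\mathrm{loo}}(\cd)$.

Fix $i$, and put $T=S\setminus i$. If $|T|<n-k$, the $i$th row of $\nabla g(S)$ is zero. Otherwise its nonzero entries are indexed by $j\in T$, and they satisfy
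\[
|\nabla g(S)_{ij}|\le\big|\bar\ell(\cd_T,Z_i)-\bar\ell(\cd_{T\setminus j},Z_i)\big|+\big|R(\cd_T)-R(\cd_{T\setminus j})\big|+\frac1k .
\]
Viewed as a vector indexed by $j$, the first term has Euclidean norm at most $\sqrt n\,\beta$, by Definition~\ref{def:pointwise}. The same holds for the second term, by Jensen's inequality. Hence $\|\nabla g(S)\|_{(2)}\le n(2\beta+1/k)$, and Theorem~\ref{thm:mgf} applies with this value of $K$.

Finally, stability at sample size $n$ gives $|R(\cd)-\frac1n\sum_iR(\cd^{\setminus i})|\le\beta\le(2\beta+1/k)\Lambda$. Adding the two bounds completes the proof.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:hilbert}--\ref{cor:oob}]
Let $3n/4\le s\le n$, so that $s-1\ge n/2$. For subbagging, $p/(1-p)=m/(s-m)\le2$. For bootstrapping, $p/(1-p)=(1+\frac1{s-1})^m-1\le e^2-1<7$. In both cases \eqref{eq:sbw} is at most $14\,\rad^2(\cw)/n$. Corollary~\ref{cor:hilbert} now follows from Proposition~\ref{prop:defs} and Corollary~\ref{cor:main}, since $\sqrt q\le\Lambda$.

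Under the assumption of Corollary~\ref{cor:discrete}, average stability holds with $\beta=4c/(3n)$ at all of these sample sizes, so Corollary~\ref{cor:main} applies.

For Corollary~\ref{cor:oob}, apply \eqref{eq:sbw} to the prediction at each fixed $x$, with $\cw=[0,1]$. This gives pointwise mean-square stability $4L^2/n$ at all of these sample sizes. The claim follows from Theorem~\ref{thm:loo} with $k=\lfloor n/4\rfloor$.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Note that $n\ge8$. Let $X\sim\mathrm{Binomial}(n,1/2)$, and set
\[
x_0=\lceil3n/4\rceil,\qquad\pi=\PP\{X\ge x_0\}\le1/2,\qquad N=\lceil1/\pi\rceil .
\]
Let $P$ be uniform on $\{0,1\}^N$. Take $\cw=\{w\in[0,1]^N:\|w\|_1\le1\}$ and $\ell(w,z)=\langle w,z\rangle$. For a data set of any size, let $c_a$ count the points whose $a$th coordinate is $1$, and define
\[
\ca(\cd)_a=\beta\,\min\Big\{r,\ \big(c_a-\max_{a'\ne a}c_{a'}\big)_+\Big\}.
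\]
At most one coordinate of the output is nonzero, and it is at most $\beta r\le1$.

A deletion lowers each count by $0$ or $1$. It therefore changes each margin $c_a-\max_{a'\ne a}c_{a'}$ by at most $1$, and it cannot pass a strict lead from one coordinate to another. So the output moves by at most $\beta$ in $\ell_1$, which proves uniform stability.

Consider the event that some count is at least $x_0+r-1$ and all the others are at most $x_0-1$. On this event the nonzero coordinate of the output equals $\beta r$, so $R(\cd)=\beta r/2$ and $\hat R(\cd)\ge3\beta r/4$. The counts are independent copies of $X$, so the event has probability
\[
N\,\PP\{X\ge x_0+r-1\}\,(1-\pi)^{N-1}.
\]
For integers $0\le x\le7n/8$, we have $\PP\{X=x\}=\frac{x+1}{n-x}\PP\{X=x+1\}$, and hence
\[
\PP\{X\ge x\}\le\frac{n+1}{n-x}\,\PP\{X\ge x+1\}\le9\,\PP\{X\ge x+1\}.
\]
Since $x_0+r-2\le7n/8$, this gives $\PP\{X\ge x_0+r-1\}\ge9^{-(r-1)}\pi$. Also $N\pi\ge1$ and $(1-\pi)^{N-1}\ge(1-\pi)^{1/\pi}\ge1/4$. The event therefore has probability at least $9^{-r}$.
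\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Choose a prime $p\in[n^2,2n^2]$, and let $P$ be uniform on the field $\mathbb F_p$. The sample has distinct entries with probability at least $1-n^2/(2p)\ge1/2$. By the pigeonhole principle, there are $a,b\in\mathbb F_p$ such that the event
\[
z_1,\dots,z_n\text{ are distinct},\qquad\sum_iz_i=a,\qquad\sum_iz_i^2=b
\]
has probability at least $1/(2p^2)\ge1/(8n^4)$. Call such data sets \emph{special}.

Outputs are subsets of $\mathbb F_p$, and $\ell(w,z)=\mathbf 1\{z\notin w\}$. Given $n$ points, the algorithm returns the set of these points if the data set is special, and $\emptyset$ otherwise. Given $n-1$ points, it appends the unique point that makes the sum equal to $a$, and then applies the same rule. At other sample sizes it returns $\emptyset$.

If $\cd$ is special, then $\hat R(\cd)=0$ and $R(\cd)=1-n/p\ge1/2$. Moreover, every deleted point is recovered, so no deletion changes the output.

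Now suppose $\cd$ is not special, and let $u=\sum_iz_i-a$ and $v=\sum_iz_i^2-b$. On input $\cd^{\setminus j}$, the appended point is $z_j-u$. The output changes only if the completed data set is special. This is impossible when $u=0$, since the completed data set then has the same entries as $\cd$. When $u\ne0$, it requires $v-2uz_j+u^2=0$, which determines the value of $z_j$ because $p$ is odd. It also requires the entries of $\cd^{\setminus j}$ to be distinct, so this value occurs at most twice in $\cd$. Hence at most two deletions change the output.
\end{proof}

\end{document}
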